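\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\title[Computing the embedding dimension up to one]{The embedding dimension of a smooth manifold is computable up to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\fr}{{\mathrm{fr}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calL}{{\mathcal L}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\sloppy

\begin{abstract}
We give an algorithm that finds, with an error of at most one, the least dimension of a Euclidean space in which a given compact smooth manifold embeds. By a theorem of Manin and Weinberger no algorithm finds it exactly.
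\end{abstract}

\maketitle

\section*{Organization of the paper}
Section~\ref{s1} reviews the problem of deciding whether a given manifold embeds in a given Euclidean space. It is decidable in the metastable range, and F.~Manin and S.~Weinberger~\cite{MW} proved that it is undecidable for manifolds with boundary in small even codimension. They left open the range in between, and also the case of closed manifolds outside the metastable range. Our main result, Theorem~\ref{t_main}, solves the approximate form of the problem with the best possible error: the embedding dimension of every compact manifold can be computed up to one. Section~\ref{s2} contains the main construction. We replace embeddings by {\it normal reductions}, which are desuspensions of the Pontryagin--Thom collapse map. An embedding of an $n$-manifold in $\R^{n+k}$ gives a reduction of rank $k$, and by a construction of W.~Browder~\cite{Br1,Br2} such a reduction gives an embedding in $\R^{n+k+1}$. The new point is that the existence of a reduction can be decided when $k$ is odd, or when the manifold is closed and orientable (with one exception, $k=1$ for closed manifolds, which we do not need). This leads to Theorem~\ref{t_gap}. The three propositions on which it rests are proved in Sections~\ref{s3}, \ref{s4} and~\ref{s5}, and Theorem~\ref{t_main} is deduced in Section~\ref{s6}. Section~\ref{s7} applies the same construction to embeddings with a prescribed normal bundle and explains where the method stops.

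\section{Embedding dimension and algorithms}\label{s1}
Let $M$ be a compact smooth manifold of dimension $n\geq 1$. It may have boundary, and nothing is assumed about its fundamental group. Its {\it embedding dimension} $\emb(M)$ is the least $N$ such that $M$ embeds smoothly in $\R^N$. By Whitney's theorem $n\leq\emb(M)\leq 2n$.

In the {\it metastable range} $2N\geq 3(n+1)$ the existence of an embedding in $\R^N$ is a problem in equivariant homotopy theory~\cite{Hae}, and it is decidable by the work of \v Cadek, Kr\v c\'al and Vok\v r\'\i nek~\cite{CKV}, see~\cite[Section~1.2]{MW}. This leaves about $n/2$ possible values of $\emb(M)$ unresolved. In codimension at least three embeddings are described by the calculus of Goodwillie, Klein and Weiss~\cite{GKW}, but the homotopy problems that appear there are unstable, and such problems can be undecidable. The known results outside the metastable range are negative. For simplicial complexes embeddability is NP-hard there, and it is undecidable in codimensions zero and one when $N\geq 5$~\cite{MTW}. For smooth manifolds one has the following.

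\begin{theorem}[{\cite[Theorem~4.2]{MW}}]\label{t_MW}
Suppose that $N-n$ is positive and even, and that $11n\geq 10N+1$. Then no algorithm decides whether a compact smooth $n$-manifold with boundary embeds in $\R^N$.
\end{theorem}

Thus the function $\emb$ is not computable, and one has to ask how well it can be approximated. For immersions the answer follows from~\cite{MW}, where it is shown that immersibility in odd codimension is decidable. For embeddings, as far as we know, no approximation with an error independent of $n$ was available.

\begin{theorem}\label{t_main}
There is an algorithm that assigns to every compact smooth manifold $M$ an integer $e(M)$ such that
$$
|\emb(M)-e(M)|\leq 1.
$$
If $M$ is closed and orientable of dimension $n$, then moreover $\max(\emb(M),n+2)$ is equal to $e(M)$ or to $e(M)+1$.
\end{theorem}

The same algorithm works in all dimensions. By Theorem~\ref{t_MW} the bound $1$ cannot be improved.

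Let us say what the input is. Semialgebraic sets and maps are always defined over the real algebraic numbers, and maps are continuous. A manifold is given as a compact semialgebraic $C^1$ submanifold of a Euclidean space, together with its boundary. This includes the piecewise polynomial models of~\cite[Section~2.2]{MW}, so every compact smooth manifold can be given in this way.\footnote{If such a model is presented by an immersion, one first adjoins finitely many semialgebraic $C^1$ coordinates that make it an embedding. They are found by search.} The classes $C^1$ and $C^\infty$ have the same diffeomorphism types and the same embedding dimensions, and we call both smooth. We will need three standard tools.

\smallskip
\noindent(T1) {\it Search.} Semialgebraic sets and maps can be enumerated, and by Tarski's theorem their first order properties are decidable~\cite{BPR}. So a semialgebraic object with a decidable property can be found as soon as it is known to exist. For instance, a compact semialgebraic set has a semialgebraic triangulation compatible with any finite family of closed semialgebraic subsets~\cite[Theorem~5.43]{BPR}, and a semialgebraic map of triangulated sets has a simplicial approximation on some iterated barycentric subdivision. Hence we can find both, compute cohomology rings and induced homomorphisms, and pass freely between semialgebraic and simplicial maps. If $\emptyset\neq B\subset A$ are compact semialgebraic sets, so is $A/B$: it is the image of $x\mapsto \mathrm{dist}(x,B)\cdot(x,1)$.

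\smallskip
\noindent(T2) {\it Homotopy.} Let $Y$ be a finite simply connected simplicial complex. E.~Brown~\cite{Brown} gave an algorithm that computes the isomorphism type of $\pi_j(Y)$. Filakovsk\'y and Vok\v r\'\i nek~\cite[Theorems~A and~C]{FV} gave an algorithm that decides whether two simplicial maps from a finite complex to $Y$ are homotopic. These two results produce a presentation of $\pi_j(Y)$, $j\geq2$, with explicit generators. Indeed, given spheres generate $\pi_j(Y)$ if and only if attaching cells along them kills $\pi_j$, so generators are found by search. One then lists the relations among them until the group so presented has the right isomorphism type. At that moment the list is complete, because a surjection between isomorphic finitely generated abelian groups is injective. The class of any given sphere is found by trying all combinations of the generators. If instead $\pi_1(Y)$ has order two, we do all this in the double cover.

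\smallskip
\noindent(T3) {\it Bundles.} A vector bundle over a compact connected semialgebraic set is given by a semialgebraic family of orthogonal projections, and so it carries a metric. Two isomorphic bundles admit a semialgebraic isometry: approximate an isomorphism by a polynomial matrix, project to the target, and take the polar decomposition. The Euler class of an orientable bundle is computable up to sign as the restriction of a Thom class. The rational Pontryagin classes of any bundle are then computed from the projective bundle formula for its complexification.\footnote{A change of sign of the Euler class of the tautological line bundle does not affect the even Chern classes.}

\section{Normal reductions and Browder's construction}\label{s2}
Until Section~\ref{s6} the manifold $M$ is connected. Fix $k\geq 1$. Adding zero coordinates, we may assume that
$$
M\subset\R^L,\qquad L=n+k+r,\qquad r\geq n+2.
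$$
We write $\eps^r$ for the trivial bundle of rank $r$. For a vector bundle $\xi$ over $M$, with disc bundle $D(\xi)$ and sphere bundle $S(\xi)$, we put
$$
\Th(\xi)=D(\xi)\big/\bigl(S(\xi)\cup D(\xi|_{\partial M})\bigr).
$$
One has $\Th(\xi\oplus\eps^r)=\Sigma^r\Th(\xi)$. Let $\nu$ be the normal bundle of $M$ in $\R^L$. Collapsing the complement of a tubular neighborhood gives a class
$$
\rho_M\in\pi_L\bigl(\Th(\nu)\bigr),
$$
whose Hurewicz image generates $H_L(\Th(\nu))\cong\Z$.

The pair $(\nu,\rho_M)$ can be computed from the input. Since $M$ is only of class $C^1$, we take for $\nu$ a semialgebraic $C^1$ field of $(L-n)$-planes transverse to $M$, together with a number $\delta>0$ such that $(x,v)\mapsto x+\delta v$ embeds $D(\nu)$ in $\R^L$. Such a field exists: approximate the projections to the normal spaces by a symmetric polynomial matrix and take a spectral projection. So it is found by search, and then the collapse map is semialgebraic. Up to isomorphism the pair $(\nu,\rho_M)$ does not depend on these choices, nor does it change when $M$ is approximated by a $C^\infty$ submanifold.

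\begin{definition}\label{d_reduction}
A {\it normal reduction of rank $k$} of $M$ consists of a vector bundle $\xi$ of rank $k$ over $M$, an isometry $b\colon\xi\oplus\eps^r\to\nu$, and a class $\rho\in\pi_{n+k}(\Th(\xi))$, such that
\begin{equation}\label{eq_reduction}
\Th(b)_*(\Sigma^r\rho)=\rho_M.
\end{equation}
\end{definition}

Pairs $(\xi,\rho)$ of this kind are the unstable normal invariants of the Browder--Levine--Novikov embedding theory, see~\cite{CRS}. Notice that by~\eqref{eq_reduction} the Hurewicz image of $\rho$ generates $H_{n+k}(\Th(\xi))\cong\Z$.

\begin{definition}\label{d_admissible}
The pair $(M,k)$ is {\it admissible} in each of the following cases:
\begin{itemize}
\item[(a)] $M$ is closed and orientable, and $k\geq 2$;
\item[(b)] $M$ is closed and non-orientable, and $k\geq 3$ is odd;
\item[(c)] $\partial M\neq\emptyset$, and $k\geq 1$ is odd.
\end{itemize}
\end{definition}

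\begin{theorem}\label{t_gap}
There is an algorithm which, given an admissible pair $(M,k)$, either reports correctly that $M$ does not embed in $\R^{n+k}$, or produces a polynomial map that embeds $M$ in $\R^{n+k+1}$.
\end{theorem}

If $\emb(M)=n+k+1$, both answers are correct and either may be given. We begin with two simple observations.

\begin{lemma}\label{l_necessary}
If $M$ embeds in $\R^{n+k}$ with normal bundle $\xi$, then it has a normal reduction with bundle $\xi$.
\end{lemma}

\begin{proof}
Let $\rho$ be the collapse map of the embedding. Its composition with $\R^{n+k}\subset\R^L$ has normal bundle $\xi\oplus\eps^r$ and collapse map $\Sigma^r\rho$. Since $L\geq 2n+2$, this composition is isotopic to the inclusion $M\subset\R^L$. Transport of the normal bundle along the isotopy gives $b$, and the collapse maps of the intermediate embeddings give~\eqref{eq_reduction}.
\end{proof}

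\begin{lemma}\label{l_simply}
Let $\xi$ have rank $k$. If $k\geq 2$, or if $k=1$ and $\partial M\neq\emptyset$, then $\Th(\xi)$ is simply connected.
\end{lemma}

\begin{proof}
Besides the base point, $\Th(\xi)$ has one $(j+k)$-cell for each $j$-cell of the pair $(M,\partial M)$. If $\partial M\neq\emptyset$, then up to homotopy this pair has no $0$-cells.
\end{proof}

In particular $\Th(\xi)$ is simply connected whenever $(M,k)$ is admissible. This is why the fundamental group of $M$ plays no role below.

The next statement is a converse to Lemma~\ref{l_necessary} with the loss of one dimension. It is essentially due to Browder~\cite{Br1,Br2}; for versions concerning disc bundles and Poincar\'e spaces see Williams~\cite{Wi} and Klein~\cite{Kl}. We claim no originality for it. We prove it in Section~\ref{s3} because we need it for $M$ itself rather than up to homotopy equivalence, with boundary, and with any fundamental group.

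\begin{proposition}\label{p_browder}
Suppose that $n+k\geq 5$ and that $M$ has a normal reduction $(\xi,b,\rho)$ of rank $k$ with $\Th(\xi)$ simply connected. Then $M$ embeds in $\R^{n+k+1}$ with normal bundle $\xi\oplus\eps^1$.
\end{proposition}

It remains to decide whether a reduction exists. A priori there are infinitely many possibilities for $\xi$, and for each of them infinitely many for $b$. The following two propositions deal with these difficulties in turn.

\begin{proposition}\label{p_list}
Given an admissible pair $(M,k)$, one can compute a finite list of rank $k$ bundles over $M$ that contains, up to isomorphism, the bundle of every normal reduction of rank $k$.
\end{proposition}

\begin{proposition}\label{p_decide}
Given $M$ and a bundle $\xi$ over $M$ with $\Th(\xi)$ simply connected, one can decide whether $M$ has a normal reduction with bundle $\xi$.
\end{proposition}

They are proved in Sections~\ref{s4} and~\ref{s5}.

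\begin{proof}[Proof of Theorem~\ref{t_gap}]
An embedding of $M$ in $\R^N$ can be $C^1$ approximated by a polynomial map with rational coefficients, and embeddings form an open set. So once $M$ is known to embed in $\R^{n+k+1}$, a polynomial embedding is found by search.

If $n\leq 3$, then $M$ embeds in $\R^{n+2}\subset\R^{n+k+1}$. For $n\leq 2$ this is classical, and for $n=3$ it is the theorem of Hirsch, Rokhlin and Wall~\cite{Hi,Ro,Wa} that every closed $3$-manifold embeds in $\R^5$, applied to $M$ or to its double. So assume $n\geq 4$. Compute the list of Proposition~\ref{p_list} and apply Proposition~\ref{p_decide} to each of its members, which is allowed by Lemma~\ref{l_simply}. If no reduction exists, then $M$ does not embed in $\R^{n+k}$ by Lemma~\ref{l_necessary}. Otherwise it embeds in $\R^{n+k+1}$ by Proposition~\ref{p_browder}.
\end{proof}

\section{Proof of Proposition~\ref{p_browder}}\label{s3}
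We use simply connected surgery in the form given in~\cite[Section~II.1]{Br3}. Let $F\colon (Z,\partial Z)\to(C,P)$ be a degree one normal map from a compact oriented $m$-manifold to a Poincar\'e pair, where duality is understood with integer coefficients. Suppose that $F|_{\partial Z}$ is a homology isomorphism. Then $F$ has a surgery obstruction $\sigma(F)$ with the following properties.
\begin{itemize}
\item[(S1)] If $F$ is normally cobordant relative to the boundary to a homology isomorphism, then $\sigma(F)=0$. If $\sigma(F)=0$, $m\geq 5$, and $C$ is simply connected, then $F$ is normally cobordant relative to the boundary to a homotopy equivalence $Z'\to C$.
\item[(S2)] If a normal map of a closed manifold is obtained by gluing two such maps along their boundaries, then its obstruction is the sum of theirs.
\end{itemize}
There is no condition on $\pi_1(P)$. All our normal maps will be given by stable framings, the bundle over the target being trivial.

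Put $N=n+k$ and $T=\Th(\xi)$. Let $U$ be $D(\xi)$ with its corners rounded. It is a compact connected $N$-manifold with $U/\partial U=T$. The isometry $b$ identifies $U\times D^r$ with a tubular neighborhood of $M$ in $\R^L$, and this gives $U$ a stable framing. The Pontryagin--Thom isomorphism
$$
\Omega^{\fr}_N(U,\partial U)\cong\pi^s_N(T)
$$
takes the fundamental class $[U]$ to the class of the collapse map onto $\Sigma^rT$. By~\eqref{eq_reduction} this is the stable class of $\rho$.

We will embed $V=U\times[0,1]$ in $\R^{N+1}$. This is enough, since $M\times\{\frac12\}\subset V$ has normal bundle $\xi\oplus\eps^1$. Let
$$
P=\partial V,\qquad A=U\times\{0\}\,\cup\,\partial U\times[0,1]\ \subset P.
$$
Then $P$ is a closed connected framed manifold and $P/A=T$. Define $C$ as the mapping cylinder of the composition
$$
P\longrightarrow P/A=T\longrightarrow T\cup_\rho e^{N+1}.
$$
It is simply connected and contains $P$. It will serve as the complement of $V$.

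First we check that $X=V\cup_PC$ is homotopy equivalent to $S^{N+1}$. Indeed, the homotopy pushout of $V\leftarrow P\to P/A$ is $V/A$, which is contractible because $A$ is a deformation retract of $V$. The space $X$ is obtained from this homotopy pushout by attaching one $(N+1)$-cell.

Next we check that $(C,P)$ is a Poincar\'e pair. Since $\rho$ represents a generator of $H_N(T)\cong\Z$, one has $H_N(C)=H_{N+1}(C)=0$. Since $V\simeq M$ and $n<N$, one also has $H_N(V)=H_{N+1}(V)=0$. Therefore both maps
\begin{equation}\label{eq_fund}
H_{N+1}(X)\longrightarrow H_{N+1}(C,P)\stackrel{\partial}{\longrightarrow}H_N(P)
\end{equation}
are isomorphisms, and the same holds with $V$ in place of $C$. So a generator $[X]$ restricts to a fundamental class of $(V,P)$. The cap product with $[X]$ maps the cohomology sequence of $(X,C)$ to the homology sequence of $(X,V)$. It is an isomorphism $H^i(X)\to H_{N+1-i}(X)$, and by Lefschetz duality it is an isomorphism $H^i(V,P)\to H_{N+1-i}(V)$. By the five lemma it is an isomorphism $H^i(C)\to H_{N+1-i}(C,P)$, as required.

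Now consider the class of the inclusion $P\subset C$ in
$$
\Omega_N^{\fr}(C)=\Omega_N^{\fr}(pt)\oplus\pi^s_N(C).
$$
Its first component is zero because $P$ bounds $V$. Its second component is, up to sign, the image of $[U]\in\pi_N^s(T)$. This is the image of $\rho$, which is zero in $C$. Hence there are a compact framed manifold $Z$ with $\partial Z=-P$ and a map $F\colon (Z,P)\to(C,P)$ that is the identity on $P$. We may take $Z$ connected. The map $F$ has degree one because the second map in~\eqref{eq_fund} is an isomorphism.

The union $Q=V\cup_PZ$ is a closed framed manifold. Replace $Z$ by its interior connected sum with $-Q$, and extend $F$ by collapsing the new summand to a point. After this change $Q$ is a framed boundary. Then the degree one map $G=\id_V\cup F\colon Q\to X$ represents the element $(0,1)$ of
$$
\Omega^{\fr}_{N+1}(X)\cong\Omega^{\fr}_{N+1}(pt)\oplus\Z.
$$
The same element is represented by a homotopy equivalence $S^{N+1}\to X$. By (S1) and (S2) we get
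$$
\sigma(F)=\sigma(\id_V)+\sigma(F)=\sigma(G)=0.
$$
By (S1) there are a manifold $Z'$ with boundary $P$ and a homotopy equivalence $Z'\to C$ that is the identity on $P$. So $V\cup_PZ'\simeq X$ is a homotopy sphere of dimension $N+1\geq 6$. Remove an open disc from the interior of $Z'$. By the $h$-cobordism theorem~\cite{Mi} what remains is diffeomorphic to $D^{N+1}$, and it contains $V$. \qed

\section{Proof of Proposition~\ref{p_list}}\label{s4}
A map to a Grassmannian is determined up to finite ambiguity by its rational characteristic classes. We need an effective form of this familiar fact. We state it so that it also applies to the orthogonal group, which will be used in Section~\ref{s5}.

\begin{lemma}\label{l_finite}
Let $X$ and $Y$ be finite connected simplicial complexes, $\dim X=n$. Suppose that $\pi_1(Y)$ has order at most two and acts trivially on the higher homotopy groups. Let $c_1,\ldots,c_s\in H^*(Y;\Q)$ be homogeneous classes such that, for $2\leq j\leq n$, every element of $\pi_j(Y)$ annihilated by all the $c_i$ of degree $j$ has finite order. Given these data and classes $a_1,\ldots,a_s\in H^*(X;\Q)$, one can compute a finite list of maps $X\to Y$ that contains, up to homotopy, every map $f$ with
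\begin{equation}\label{eq_classes}
f^*c_i=a_i,\qquad i=1,\ldots,s.
\end{equation}
\end{lemma}

\begin{proof}
Let $X^j$ be the $j$-skeleton. For $j=1,\ldots,n$ we construct a finite list $\calL_j$ of maps $X^j\to Y$ that contains up to homotopy the restriction of every $f$ satisfying~\eqref{eq_classes}. All listed maps will be simplicial on some rational subdivision.

Choose a vertex of $Y$ and edge loops at this vertex representing the elements of $\pi_1(Y)$. Let $\calL_1$ consist of all maps that send the vertices of $X$ to the chosen vertex and each edge to one of these loops.

Let $j\geq 2$, put $\pi=\pi_j(Y)$, and take $g\in\calL_{j-1}$. By (T2) we can decide whether $g$ is null-homotopic on the boundary of every $j$-simplex; for $j=2$ one checks whether the loops lift to the universal cover. If it is not, discard $g$. Otherwise find an extension $g_0\colon X^j\to Y$. For a cochain $z\in C^j(X;\pi)$ let $g_z$ be an extension of $g$ whose difference cochain with $g_0$ is $z$. These maps can be chosen simplicial by relative simplicial approximation~\cite{Ze}, and they are found by search since difference cochains are computable by (T2). Obstruction theory~\cite[Chapter~VI]{Hu} gives three facts:
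\begin{itemize}
\item every extension of $g$ to $X^j$ is homotopic to some $g_z$;
\item the homotopy class of $g_z$ depends only on the class $[z]\in H^j(X^j;\pi)$;
\item if $c_i$ has degree $j$, then $g_z^*c_i=g_0^*c_i+(c_i)_*[z]$ in $H^j(X^j;\Q)$, where $(c_i)_*$ is induced by the evaluation $\pi\to\Q$.
\end{itemize}
By hypothesis the evaluations embed $\pi\otimes\Q$ in a sum of copies of $\Q$. So the homomorphism
$$
H^j(X^j;\pi)\longrightarrow\bigoplus_{\deg c_i=j}H^j(X^j;\Q)
$$
is rationally injective. Its source is finitely generated, hence its kernel is finite. It follows that the linear system
\begin{equation}\label{eq_linear}
(c_i)_*[z]=a_i|_{X^j}-g_0^*c_i\qquad(\deg c_i=j)
\end{equation}
has finitely many solutions $[z]$. They are computed by linear algebra over $\Z$. Put in $\calL_j$ one map $g_z$ for each $g$ and each solution.

If $f$ satisfies~\eqref{eq_classes}, then $f|_{X^{j-1}}$ is homotopic to some $g\in\calL_{j-1}$. By the homotopy extension property $f|_{X^j}$ is homotopic to an extension of $g$, and so to some $g_z$. Then $[z]$ solves~\eqref{eq_linear}, and $f|_{X^j}$ is homotopic to a member of $\calL_j$. The required list is $\calL_n$.
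\end{proof}

The Pontryagin classes of the bundle $\xi$ of a reduction are those of $\nu$. In even rank there is one more rational invariant, the Euler class. It satisfies a quadratic equation, and this is the source of the undecidability in~\cite{MW}. For closed orientable manifolds the class $\rho$ forces it to vanish, just as it vanishes for an embedding.

\begin{lemma}\label{l_euler}
If $M$ is closed and orientable and $(\xi,b,\rho)$ is a normal reduction of rank $k$, then the Euler class $e(\xi)\in H^k(M;\Q)$ is zero.
\end{lemma}

\begin{proof}
The bundle $\xi$ is orientable because $\nu$ is. Let $u$ be its Thom class and let $x\in H^{n-k}(M;\Q)$. One has $u\smile (x\,u)=\pm\, e(\xi)\,x\,u$. Since $0<k<n+k$, the class $\rho^*u$ is zero, and hence $\rho^*(e(\xi)\,x\,u)=0$. But $\rho^*$ is injective in degree $n+k$. So $e(\xi)\,x=0$ for every $x$, and $e(\xi)=0$ by Poincar\'e duality.
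\end{proof}

Now let $(M,k)$ be admissible and let $\lambda=\det\nu$. Suppose that $\xi$ is the bundle of a reduction of rank $k$, and put $\xi_0=\xi\otimes\lambda$. Either $k$ is odd or $\lambda$ is trivial, and in both cases $\xi_0$ is orientable. The complexification of $\lambda$ has rational Chern character $1$, so $\xi_0$ has the same rational Pontryagin classes as $\xi$, that is, as $\nu$. If $k$ is even, we are in case (a), and $e(\xi_0)=0$ rationally by Lemma~\ref{l_euler}.

Let $Y$ be the Grassmannian of oriented $k$-planes in $\R^{k+n+2}$, and $\gamma$ its tautological bundle. The space $Y$ is simply connected, and the map $Y\to BSO(k)$ is $(n+2)$-connected. So $\xi_0\cong f^*\gamma$ for some $f\colon M\to Y$. The rational homotopy groups of $BSO(k)$ are detected by the Pontryagin classes, together with the Euler class when $k$ is even. Apply Lemma~\ref{l_finite} to a triangulation of $M$ and to these classes of $\gamma$, with prescribed values $p_i(\nu)$ and $0$ respectively. All of them are computable by (T3). We obtain maps $f_1,\ldots,f_t$ that do not depend on $\xi$, one of which is homotopic to $f$. Since $\xi\cong\xi_0\otimes\lambda$, the bundles $f_1^*\gamma\otimes\lambda,\ldots,f_t^*\gamma\otimes\lambda$ form the required list. \qed

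\section{Proof of Proposition~\ref{p_decide}}\label{s5}
Let $k$ be the rank of $\xi$. We first decide whether $\xi\oplus\eps^r$ is isomorphic to $\nu$. Again put $\lambda=\det\nu$. Orientability of a bundle is decided by counting the components of its orientation cover. If $\xi\oplus\lambda$ is not orientable, there is no isomorphism. Otherwise orient the two bundles
$$
\xi\oplus\eps^r\oplus\lambda\qquad\text{and}\qquad\nu\oplus\lambda
$$
in any way. Stably isomorphic bundles of rank greater than $n$ over $M$ are isomorphic, so these two bundles are isomorphic if and only if $\xi\oplus\eps^r\cong\nu$. The first of them has an orientation reversing automorphism, so if they are isomorphic, they are so as oriented bundles. Thus we have to decide whether their classifying maps to a sufficiently large oriented Grassmannian are homotopic. This is possible by (T2), the Grassmannian being simply connected.

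If the answer is negative, there is no reduction with bundle $\xi$. So assume that it is positive, and find by (T3) a semialgebraic isometry $b_0\colon\xi\oplus\eps^r\to\nu$. The other isometries are controlled by the group $\Gamma=[M,O(r)]$ of homotopy classes of maps.

\begin{lemma}\label{l_gauge}
Every isometry $b\colon\xi\oplus\eps^r\to\nu$ is homotopic through isometries to $b_0\circ(\id_\xi\oplus g)$ for some $g\colon M\to O(r)$.
\end{lemma}

\begin{proof}
The restriction of $b_0^{-1}b$ to $\xi$ is a section of the bundle of isometric embeddings $\xi\to\xi\oplus\eps^r$. The fiber of this bundle is the Stiefel manifold $O(k+r)/O(r)$, which is $(r-1)$-connected. Since $n\leq r-1$, the section is homotopic to the standard inclusion. Lifting this homotopy, we deform $b_0^{-1}b$ to an isometry that is the identity on $\xi$.
\end{proof}

\begin{lemma}\label{l_generators}
One can compute finitely many semialgebraic maps $M\to O(r)$ that generate $\Gamma$.
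\end{lemma}

\begin{proof}
Since $M$ is connected, $\Gamma$ is generated by $[M,SO(r)]$ and a constant reflection. The algebra $H^*(SO(r);\Q)$ is exterior on its primitive classes, and these detect the rational homotopy groups. As $n\leq r-2$, the primitive classes of degree at most $n$ have a basis $c_1,c_2,\ldots$ with $\deg c_i=4i-1$. We compute such a basis from the multiplication map of $SO(r)$, and we scale it so that each $c_i$ comes from an integral class. By primitivity the map
$$
\chi\colon[M,SO(r)]\longrightarrow W=\bigoplus_{4i-1\leq n}H^{4i-1}(M;\Q),\qquad \chi(g)=(g^*c_i)_i,
$$
is a homomorphism. It takes values in the lattice $\Lambda\subset W$ of integral classes. Its image spans $W$. Indeed, $\Gamma=\widetilde{KO}(\Sigma M_+)$ because $r\geq n+2$, and up to non-zero factors the components of $\chi$ are those of the Pontryagin character, which is a rational isomorphism.

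So we can find by search maps $h_1,\ldots,h_m\colon M\to SO(r)$ such that the $\chi(h_i)$ form a basis of $W$. Let $\Pi$ be the half-open parallelepiped spanned by this basis. For each of the finitely many points $a\in\Lambda\cap\Pi$, Lemma~\ref{l_finite} with $Y=SO(r)$ gives a finite list that contains up to homotopy all $g$ with $\chi(g)=a$. Any element of $[M,SO(r)]$ can be multiplied by powers of the $h_i$ so that its image under $\chi$ lies in $\Pi$. Hence these lists, the maps $h_i$, and a constant reflection generate $\Gamma$.
\end{proof}

Put $T=\Th(\xi)$ and $E=\pi_L(\Sigma^rT)$. The group $\Gamma$ acts on $E$ through the homeomorphisms $\Th(\id_\xi\oplus g)$ of $\Sigma^rT$. Let
$$
\alpha=\Th(b_0)_*^{-1}(\rho_M)\in E.
$$
By Lemma~\ref{l_gauge}, as $b$ runs over all isometries, the class $\Th(b)^{-1}_*(\rho_M)$ runs over the orbit $\Gamma\alpha$. Comparing with~\eqref{eq_reduction}, we see that a reduction with bundle $\xi$ exists if and only if
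\begin{equation}\label{eq_criterion}
\Gamma\alpha\ \cap\ \Sigma^r\bigl(\pi_{n+k}(T)\bigr)\neq\emptyset.
\end{equation}

Although $\Gamma$ may be infinite, the orbit $\Gamma\alpha$ is finite. To see this, notice that $\Sigma^rT$ is a finite $(k+r-1)$-connected complex and that $L\leq 2(k+r-1)$. In this range the Hurewicz map $E\to H_L(\Sigma^rT)\cong\Z$ is a rational isomorphism, so it has finite kernel. The group $\Gamma$ acts on its target by signs. Thus $\Gamma\alpha$ lies in the preimage of a set with two elements.

Both $T$ and $\Sigma^rT$ are simply connected compact semialgebraic sets. By (T2) we compute presentations of $\pi_{n+k}(T)$ and of $E$, with generators represented by based semialgebraic maps. Suspending the generators of the first group, we get generators of the subgroup $\Sigma^r(\pi_{n+k}(T))\subset E$. The class $\alpha$ is given by a semialgebraic map, and the generators of $\Gamma$ from Lemma~\ref{l_generators} act by semialgebraic homeomorphisms. So we can compute $\alpha$ and the corresponding automorphisms of $E$. Apply these automorphisms repeatedly to $\alpha$ until no new element appears. Because the orbit is finite, the process stops and yields all of $\Gamma\alpha$. Condition~\eqref{eq_criterion} is now a finite number of membership tests in a finitely generated abelian group. \qed

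\section{Proof of Theorem~\ref{t_main}}\label{s6}
Suppose first that $M$ is connected. From a triangulation we determine which case of Definition~\ref{d_admissible} applies. Run the algorithm of Theorem~\ref{t_gap} for the admissible values of $k$ in increasing order, and let $\kappa$ be the first one for which it produces an embedding. It exists, since for $k\geq n$ the other answer would be false. Define
$$
e(M)=n+\kappa.
$$
Write $c=\emb(M)-n$. By construction $c\leq\kappa+1$, and $c>k$ for every admissible $k<\kappa$.

In case (a) the admissible values are $2,3,4,\ldots$. If $\kappa>2$, then $c\geq\kappa$. If $\kappa=2$, then $c\geq 1$ because $M$ is closed. In both situations $|c-\kappa|\leq 1$ and $\max(c,2)\in\{\kappa,\kappa+1\}$.

In case (b) the admissible values are $3,5,7,\ldots$. If $\kappa>3$, then $c>\kappa-2$. If $\kappa=3$, then $c\geq 2$ because a closed hypersurface in $\R^{n+1}$ is orientable.

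In case (c) the admissible values are $1,3,5,\ldots$. If $\kappa>1$, then $c>\kappa-2$. If $\kappa=1$, then $c\geq 0$.

So $\kappa-1\leq c\leq\kappa+1$ in every case. For a disconnected manifold $\emb(M)$ is the maximum of the embedding dimensions of the components, and we define $e(M)$ as the maximum of their values of $e$. Both assertions of the theorem are preserved by taking maxima. \qed

\section{Embeddings with a prescribed normal bundle}\label{s7}
The conditions on orientability and on the parity of $k$ were used only in Proposition~\ref{p_list}. They are not needed once the normal bundle is given.

\begin{theorem}\label{t_prescribed}
There is an algorithm which, given a compact connected $n$-manifold $M$ and a bundle $\xi$ over $M$ of rank $k\geq 2$ with $n+k\geq 5$, returns one of the following two statements, and the returned statement is true:
\begin{itemize}
\item $M$ has no embedding in $\R^{n+k}$ with normal bundle $\xi$;
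\item $M$ has an embedding in $\R^{n+k+1}$ with normal bundle $\xi\oplus\eps^1$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{l_simply} and Proposition~\ref{p_decide} we can decide whether there is a reduction with bundle $\xi$. If not, the first statement holds by Lemma~\ref{l_necessary}. If so, the second holds by Proposition~\ref{p_browder}.
\end{proof}

On the other hand Proposition~\ref{p_list} does not extend to even $k$ for manifolds with boundary. The manifolds constructed in the proof of Theorem~\ref{t_MW} embed in codimension $k$ if and only if they immerse in codimension $k$, see~\cite[Section~4.2]{MW}. By the Smale--Hirsch theorem a normal reduction of rank $k$ gives such an immersion. So for these manifolds the existence of a reduction is equivalent to embeddability and is undecidable, whereas a computable finite list of bundles would decide it. For closed non-orientable manifolds the analogue of Lemma~\ref{l_euler} fails, as the normal Euler number $\pm2$ of $\R P^2\subset\R^4$ shows.

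Our results do not say whether Theorem~\ref{t_gap} holds for the pairs that are not admissible, nor whether $\emb(M)$ can be computed exactly for closed manifolds, which is a question of~\cite{MW}. Our algorithms also rely on exhaustive search, and we make no claim about their running time.

\end{document}
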